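# Anomalons Cannot Hide – An Optimal Unitarity Bound for Z′ Mediators with Vector Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

A $Z'$ with universal vector couplings to quarks and no couplings to leptons needs new electroweak fermions to cancel its anomalies. The known limits on their masses can be relaxed by adding more fermions or more scalars. We derive an optimal sum rule for these masses from tree-level unitarity. It holds for any number of fields and for arbitrary charges, representations and mixing, provided that the new fermions are massive without electroweak symmetry breaking. It gives lower bounds on the oblique parameters $W$ and $Y$ that do not depend on the number of fields. In weakly coupled theories it also places a new charged fermion a factor of about 19 below the known anomaly cutoff.

## 1 Introduction

The proceedings of LHCSki 2016 [1] collect 28 separate contributions. We take up the two that concern consistent $Z'$ mediators for dark matter. Kahlhoefer showed that unitarity and gauge invariance expose a $Z'$ with axial quark couplings to electroweak precision tests. For a pure vector coupling $g_q$, only the weaker effects of kinetic mixing remained. Duerr presented a completion of the vector case, in which baryon number is gauged and new fermions, often called anomalons, cancel the anomalies [2].

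The analysis behind the first contribution [3] limits the mass of any fermion with axial coupling $g^A$, anomalons included, to

$$
m\lesssim\sqrt{\frac{\pi}{2}}\;\frac{m_{Z'}}{g^A}. \tag{1}
$$

Dobrescu and Frugiuele [4] used a similar limit to constrain light leptophobic bosons, and Ref. [5] updates this constraint for the minimal anomalon set. Ref. [4] also pointed out two loopholes. With $N$ copies of the anomalons the limit is relaxed by a factor $N$, and with $n$ scalars by a factor $\sqrt n$. The recent classification of Ref. [6] covers up to four multiplets and bounds their masses by naturalness. Results that do not depend on the field content concern the low-energy theory, namely its cutoff [7, 8] and its Wess–Zumino couplings [9].

Here we bound the anomalon spectrum itself, for any field content. Let $k$ run over the Weyl components of the new fermions, so that a Dirac doublet counts four times. Denote their masses by $m_k$ and their weak isospins by $j_k$, and put $h_k=j_k(j_k+1)/3$. Our main result is

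$$
\boxed{\;\sum_k\frac{h_k^2}{m_k^2}\;\ge\;\frac{\mathcal A^2}{2\pi\,m_{Z'}^2}\;} \tag{2}
$$

Here $\mathcal A$ is the mixed $SU(2)_L^2$–$Z'$ anomaly of the Standard Model (SM) fermions, equal to $9g_q/2$ in the vector case. The constant cannot be improved. For a single Dirac doublet, Eq. (2) reproduces Eq. (1).

Two consequences follow. With $g$ the weak coupling and $j$ the largest new isospin, the oblique parameter $W$ satisfies

$$
W\;\ge\;\frac{81\,g^2g_q^2}{320\pi^3\,j(j+1)}\,\frac{m_W^2}{m_{Z'}^2}. \tag{3}
$$

Neither additional copies nor additional scalars weaken this bound. If the weak interaction remains perturbative, in a sense specified below, there is also a new charged fermion of mass

$$
m_{\min}\;\le\;\frac{\sqrt2\,(12\pi^2)^{2/3}}{g^{5/3}}\,\frac{m_{Z'}}{|\mathcal A|}\;\approx\;16\,\frac{m_{Z'}}{g_q}. \tag{4}
$$

The cutoff of Ref. [8] scales as $g^{-2}$ and lies at about $290\,m_{Z'}/g_q$. Throughout we take $g_q>0$, and numerical values use $g=0.65$ and $m_W=80.4$ GeV.

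## 2 Contributions

*A Sum Rule for the Anomalon Masses*
*A Trace Inequality for Mass Matrices*
*Baryonic Models that Saturate the Sum Rule*
*A Floor for Electroweak Precision Parameters*
*How Heavy Can the Lightest Anomalon Be?*

### A Sum Rule for the Anomalon Masses

We consider theories with the following three properties.

1. The theory is renormalisable and anomaly-free. Its gauge group is $G_{\rm SM}\times G'$, and it has finitely many fermions and scalars. The $Z'$ is a massive gauge boson of $G'$.
2. When electroweak symmetry breaking is switched off, the only massless fermions with SM charges are the three known generations. All masses and couplings below refer to this limit.
3. At high energy, the eigenvalues of the tree-level $J=0$ partial wave $\mathcal M^0$ are at most $1/2$ in modulus. We include the exchange of all scalars and longitudinal gauge bosons. As in Ref. [3], the infrared-divergent exchange of transverse gauge bosons is left out.

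In terms of left-handed Weyl fermions $\psi_\alpha$ and canonically normalised real scalars $\phi_n$, the most general mass and Yukawa terms are

$$
\mathcal L\supset-\tfrac12\,\psi^T\left[M_0+\lambda(\phi)\right]\psi+\text{h.c.},\qquad \lambda(\phi)=\sum_n\phi_n\lambda^n ,
$$

with symmetric matrices $M_0$ and $\lambda^n$. We extend $\lambda$ linearly to complex vectors. In the vacuum $\phi=w$ the mass matrix is $M=M_0+\lambda(w)$.

Let $Q$ and $\Theta$ be the Hermitian generators through which the $Z'$ couples to fermions and scalars, with the gauge coupling included. We choose a basis in which $Q={\rm diag}(Q_\alpha)$. The matrix $\Theta$ is purely imaginary, and $m_{Z'}^2=|\Theta w|^2$. An additional Stückelberg mass would only strengthen the bounds. We write $\|X\|^2={\rm Tr}\,X^\dagger X$ and $x_+=\max(x,0)$.

The average of $T_3^2$ over a multiplet of isospin $j$ is $h=j(j+1)/3$. Cancellation of the mixed anomaly therefore reads ${\rm Tr}\,Qh=0$. We split this trace into its parts on the kernel of $M$ and on the orthogonal complement:

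$$
\mathcal A\equiv{\rm Tr}_{\rm massless}\,Qh=-{\rm Tr}_{\rm massive}\,Qh. \tag{5}
$$

Thus $\mathcal A$ is fixed by the physical couplings of the SM fermions. This remains true when these couplings arise from mixing with heavy fermions, as in Ref. [10]. In the vector case the 18 components of the quark doublets give $\mathcal A=9g_q/2$. For the proof we use the freedom $Z'\to-Z'$ to make $\mathcal A\le0$.

We first bound the Yukawa matrices. The use of coherent superpositions of fermion species goes back to Ref. [11], and Ref. [12] gives a systematic treatment. A normalised $J=0$ state of two left-handed fermions is labelled by a symmetric matrix $C$ with $\|C\|=1$. Each Yukawa vertex flips chirality, so scalars contribute to its elastic scattering only in the $s$-channel. This gives

$$
\langle C|\mathcal M^0|C\rangle=-\frac1{32\pi}\sum_n\left|{\rm Tr}\,\lambda^nC\right|^2. \tag{6}
$$

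For the top quark, for example, Eq. (6) gives the familiar value $3y_t^2/16\pi$.

Let $\kappa$ be the largest modulus of Eq. (6) over all $C$. Property 3 implies $\kappa\le1/2$. For a complex vector $z$ with $\lambda(z)\neq0$, choose $C=\lambda(z)^\dagger/\|\lambda(z)\|$. Then $\|\lambda(z)\|=\sum_nz_n{\rm Tr}\,\lambda^nC$, and the Cauchy–Schwarz inequality yields

$$
\|\lambda(z)\|^2\le32\pi\kappa\,|z|^2. \tag{7}
$$

Next we use gauge invariance, which requires

$$
QM_0+M_0Q=0,\qquad Q\lambda(z)+\lambda(z)Q=-\lambda(\Theta z).
$$

Decompose the vacuum as $w=\sum_qw_q$ with $\Theta w_q=-q\,w_q$. The entries of $\lambda(w_q)$ vanish unless $Q_\alpha+Q_\beta=q$, and those of $M_0$ vanish unless $Q_\alpha+Q_\beta=0$. Hence the matrix

$$
G_{\alpha\beta}\equiv(Q_\alpha+Q_\beta)_+\,M_{\alpha\beta}
$$

equals $\lambda(z)$ for $z=\sum_{q>0}q\,w_q$. Since $w$ is real and $\Theta$ is imaginary, $w_{-q}=w_q^*$. It follows that $|z|^2=|\Theta w|^2/2$, and Eq. (7) becomes

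$$
\|G\|^2\le16\pi\kappa\,m_{Z'}^2. \tag{8}
$$

Finally we relate $G$ to the anomaly. For each irreducible SM representation $\rho$ with $h_\rho>0$, let $V_\rho$ be the space of all fermion components in multiplets of that type. The mass matrix connects $V_\rho$ only to $V_{\bar\rho}$. We call the corresponding blocks $M_\rho$ and $G_\rho$. The charged SM fermions contain no conjugate pair and no self-conjugate representation, so by property 2 every $M_\rho$ has full rank.

Let $\tau_\rho$ be the trace of $Q$ over the massive states of $V_\rho$ plus the same trace for $V_{\bar\rho}$. Inequality (11), proved below, gives

$$
\tau_\rho\le\|G_\rho\|\Big(\sum_{k\in\rho}m_k^{-2}\Big)^{1/2}. \tag{9}
$$

We multiply by $h_\rho$ and sum over $\rho$, which counts every massive state twice on the left. Eq. (5) and the Cauchy–Schwarz inequality give

$$
2|\mathcal A|=\sum_\rho h_\rho\tau_\rho\le\|G\|\Big(\sum_k\frac{h_k^2}{m_k^2}\Big)^{1/2}.
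$$

Together with Eq. (8) this is

$$
\sum_k\frac{h_k^2}{m_k^2}\ge\frac{\mathcal A^2}{4\pi\kappa\,m_{Z'}^2}, \tag{10}
$$

and $\kappa\le1/2$ proves Eq. (2).

The same proof applies with $h$ replaced by the squared hypercharge $y^2$. In the vector case the corresponding anomaly is $(\tfrac12-4-1)g_q=-9g_q/2$.

### A Trace Inequality for Mass Matrices

Let $M$ now be any complex matrix with $r$ columns and rank $r$, and let $R=(M^\dagger M)^{-1}$. Assign real charges $A={\rm diag}(a_\alpha)$ to its rows and $B={\rm diag}(b_\beta)$ to its columns. We show that

$$
\tau\equiv{\rm Tr}\,(MRM^\dagger A)+{\rm Tr}\,B\;\le\;\Big[\sum_{\alpha,\beta}(a_\alpha+b_\beta)_+^2\,|M_{\alpha\beta}|^2\Big]^{1/2}({\rm Tr}\,R)^{1/2}. \tag{11}
$$

To obtain Eq. (9), apply this to $M_\rho$ or its transpose, whichever has full column rank. All column states are then massive. The matrix $MRM^\dagger$ projects onto the massive row states, up to a complex conjugation that does not affect the trace with $A$. The eigenvalues of $R$ are the $m_k^{-2}$.

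Without the subscript $+$, Eq. (11) would follow at once from the Cauchy–Schwarz inequality, since $\tau={\rm Tr}\,RM^\dagger(AM+MB)$. That version loses a factor of two in Eq. (2). The optimal constant requires that the entries of negative charge can be dropped.

Let $s_1<\dots<s_L$ be the distinct row charges. Put $P_l=M^\dagger E_lM$, where $E_l$ projects onto the rows of charge $s_l$. Then $P=\sum_lP_l=R^{-1}$. Define

$$
\Phi=\sum_l{\rm Tr}\,P_l(s_l+B)_+^2+{\rm Tr}\,R-2\sum_ls_l\,{\rm Tr}\,RP_l-2\,{\rm Tr}\,B. \tag{12}
$$

The last two terms equal $-2\tau$. Under $M\to xM$ the first term scales as $x^2$ and the second as $x^{-2}$, while $\tau$ is unchanged. Optimising over $x$ shows that Eq. (11) follows from $\Phi\ge0$.

We prove $\Phi\ge0$ for arbitrary positive semidefinite $r\times r$ matrices $P_l$ with invertible sum, by induction on $r+L$. For $r=0$ we have $\Phi=0$. For $r\geq1$ write $s=s_L$. There are two cases.

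*Case 1: $s+b_\beta\le0$ for some $\beta$.* With $K=\sum_l(s-s_l)P_l\ge0$, Eq. (12) reads

$$
\Phi=\sum_l{\rm Tr}\,P_l(s_l+B)_+^2+{\rm Tr}\,R(1+2K)-2\,{\rm Tr}\,(s+B).
$$

Delete row and column $\beta$ from $B$ and from every $P_l$. The first term is unchanged. The new inverse, padded with zeros, is

$$
R-\frac{Re_\beta e_\beta^\dagger R}{R_{\beta\beta}}\le R,
$$

so the second term does not increase. The third term loses the non-negative quantity $-2(s+b_\beta)$. Hence $\Phi$ is at least its value for the smaller system, which is non-negative by induction.

*Case 2: $s+B>0$.* We lower the top charge from $s$ to

$$
t=\max\Big(s_{L-1},\,-\min_\beta b_\beta\Big),
$$

where the first entry is omitted if $L=1$. At the same time we replace $P_L$ by $P_L+\Delta$, with a matrix $\Delta\ge0$ to be chosen. In the new system either the two top charges coincide and can be merged, or Case 1 applies. Its value $\tilde\Phi$ is therefore non-negative for every $\Delta$.

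Put

$$
\delta=s-t>0,\qquad X=t+B\ge0,\qquad \tilde R=(P+\Delta)^{-1},\qquad D=R-\tilde R\ge0,
$$

and $\tilde K=\sum_{l<L}(t-s_l)P_l\ge0$. The old and new values of $\tau$ are

$$
\tau={\rm Tr}\,X-{\rm Tr}\,R\tilde K+\delta\,{\rm Tr}\,RP_L,\qquad \tilde\tau={\rm Tr}\,X-{\rm Tr}\,\tilde R\tilde K .
$$

Consequently

$$
\Phi-\tilde\Phi={\rm Tr}\,P_L\left(\delta^2+2\delta X-2\delta R\right)+\left({\rm Tr}\,D-{\rm Tr}\,\Delta X^2\right)+2\,{\rm Tr}\,D\tilde K. \tag{13}
$$

The last term is non-negative.

Now fix $\epsilon>0$ and let $\Delta$ minimise

$$
{\rm Tr}\,\Delta(X+\epsilon)^2+{\rm Tr}\,(P+\Delta)^{-1}
$$

over $\Delta\ge0$. The minimum exists because this function is continuous and is at least $\epsilon^2\,{\rm Tr}\,\Delta$. At the minimum, its derivative is non-negative in every positive semidefinite direction and vanishes along $\Delta$ itself:

$$
(X+\epsilon)^2\ge\tilde R^2,\qquad{\rm Tr}\,\Delta(X+\epsilon)^2={\rm Tr}\,\Delta\tilde R^2 . \tag{14}
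$$

The square root is operator monotone [13], so the first relation gives $X\ge\tilde R-\epsilon$. The first term of Eq. (13) is therefore at least

$$
{\rm Tr}\,P_L(\delta^2-2\delta D)-2\delta\epsilon\,{\rm Tr}\,P_L .
$$

The second relation gives ${\rm Tr}\,\Delta X^2\le{\rm Tr}\,\Delta\tilde R^2={\rm Tr}\,\tilde R-{\rm Tr}\,P\tilde R^2$. For the middle term of Eq. (13) we thus find

$$
{\rm Tr}\,D-{\rm Tr}\,\Delta X^2\ge{\rm Tr}\,R-2\,{\rm Tr}\,\tilde R+{\rm Tr}\,P\tilde R^2={\rm Tr}\,PD^2\ge{\rm Tr}\,P_LD^2 .
$$

Adding these estimates,

$$
\Phi\ge\tilde\Phi+{\rm Tr}\,P_L(D-\delta)^2-2\delta\epsilon\,{\rm Tr}\,P_L\ge-2\delta\epsilon\,{\rm Tr}\,P_L .
$$

Letting $\epsilon\to0$ completes the induction and proves Eq. (11).

### Baryonic Models that Saturate the Sum Rule

The constant in Eq. (2) is optimal for every isospin $j>0$ and for arbitrarily many multiplets. Take colourless multiplets $\Psi$ of isospin $j$. They come in pairs of opposite hypercharge or, for integer $j$, singly with $y=0$. Let $d$ be their total number of components. For each component add a weak singlet $\eta$ with the same electric charge, as in Table 1.

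| Field | Isospin | Hypercharge | $Z'$ coupling |
|---|---|---|---|
| $\Psi$ | $j$ | $y$ | $-c$ |
| $\eta_{t_3}$, $\;t_3=-j,\dots,j$ | $0$ | $y+t_3$ | $+c$ |
| $S$ (complex scalar) | $0$ | $0$ | $2c$ |

**Table 1:** New fields for a vector coupling $g_q$. All fermions are left-handed, and $c\,d\,h=9g_q/2$ with $h=j(j+1)/3$.

One pair of doublets with $y=\pm\frac12$ gives a member of the class in Ref. [2]. One triplet with $y=0$ gives the model of Ref. [14].

All anomalies cancel. The new fermions are vector-like under the SM. They contribute $-cdh$ to the $SU(2)_L^2$–$Z'$ anomaly and $c\sum[(y+t_3)^2-y^2]=cdh$ to the $U(1)_Y^2$–$Z'$ anomaly, which cancels the quark contributions. Their hypercharges sum to zero, so ${\rm Tr}\,Q^2y=0$. Equally many components carry $+c$ and $-c$, so ${\rm Tr}\,Q={\rm Tr}\,Q^3=0$. The quarks contribute nothing to these three traces or to the mixed colour anomaly.

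Let $\langle S\rangle=w/\sqrt2$, so that $m_{Z'}=2cw$. A common Yukawa coupling $\lambda_\Psi$ to $S$ gives all $\Psi$ the mass $m=\lambda_\Psi w/\sqrt2$. The $\eta$ obtain their masses from a coupling $\lambda_\eta\le\lambda_\Psi$ to $S^*$. For the new fields Eq. (6) gives $\kappa=d\lambda_\Psi^2/32\pi$, and so

$$
\frac{\mathcal A^2}{4\pi\kappa\,m_{Z'}^2}=\frac{2dh^2}{\lambda_\Psi^2w^2}=\frac{dh^2}{m^2}.
$$

This is equality in Eq. (10). The only further Yukawa-mediated $J=0$ transitions among the new fermions are $\Psi\Psi\leftrightarrow\bar\eta\bar\eta$ and their conjugates. They are proportional to $\lambda_\Psi\lambda_\eta$. For small $\lambda_\eta$ and small quartic couplings, $\kappa$ can therefore approach $1/2$ without violating property 3, and Eq. (2) is approached arbitrarily closely.

### A Floor for Electroweak Precision Parameters

Heavy electroweak states modify the running of the gauge couplings however they decay [15]. At spacelike momentum transfer $p^2>0$, write the effective weak coupling as $g^2[1+\Pi(p^2)]$. The standard one-loop contribution of the new fermions is

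$$
\Pi(p^2)=\frac{g^2}{4\pi^2}\sum_kh_k\,I\!\left(\frac{p^2}{m_k^2}\right),\qquad I(z)=\int_0^1\!dx\,x(1-x)\ln\left[1+x(1-x)z\right]. \tag{15}
$$

New scalars contribute with the same sign and can be dropped in a lower bound.

If $j$ is the largest isospin of the new fermions, then $h_k\le j(j+1)/3$, and Eq. (2) implies

$$
\sum_k\frac{h_k}{m_k^2}\ge\frac1{m_*^2},\qquad m_*^2=\frac{2\pi\,j(j+1)}{3}\,\frac{m_{Z'}^2}{\mathcal A^2}. \tag{16}
$$

The oblique parameter of Ref. [16] is $W=m_W^2\,\Pi'(0)$. Since $I'(0)=1/30$, we obtain

$$
W\ge\frac{g^2m_W^2}{120\pi^2m_*^2},
$$

which is Eq. (3). The models of Table 1 approach this bound for every $j$ and every number of copies.

The hypercharge sum rule gives in the same way

$$
Y\ge\frac{27\,g_Y^2\,g_q^2}{320\pi^3\,y_{\max}^2}\,\frac{m_W^2}{m_{Z'}^2}. \tag{17}
$$

Here $g_Y$ is the hypercharge coupling and $y_{\max}$ is the largest modulus of a new fermion hypercharge.

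The bound extends to all spacelike momenta. The function $I$ is increasing and concave, with $I(0)=0$. Hence $I(z_1)+I(z_2)\ge I(z_1+z_2)$, and $uI(z)\ge I(uz)$ for $u\ge1$. Group the weakly charged fermions by mass. Each group has $\sum h_k\ge1$, because it contains at least two Weyl doublets or one larger multiplet. Eqs. (15) and (16) then give

$$
\Pi(p^2)\ge\frac{g^2}{4\pi^2}\,I\Big(p^2\sum_k\frac{h_k}{m_k^2}\Big)\ge\frac{g^2}{4\pi^2}\,I\!\left(\frac{p^2}{m_*^2}\right). \tag{18}
$$

Every completion thus changes the weak coupling at least as much as one Dirac doublet of mass $m_*$.

For doublets, Eq. (3) gives $W\ge(5.4\ {\rm GeV}\times g_q/m_{Z'})^2$. As an illustration, a limit $W\le10^{-3}$, which is the order of the LEP sensitivity [16], would imply

$$
g_q\le\frac{m_{Z'}}{170\ {\rm GeV}}
$$

for any number of doublets and scalars. In our normalisation, the limit of Ref. [4] for $N$ copies heavier than 90 GeV is $g_q\lesssim N\,m_{Z'}/(190\ {\rm GeV})$.

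This comparison is not a fit. For anomalons near the collision energy, the full momentum dependence must be kept. If they couple to the Higgs boson or mix with SM fermions, further operators enter a fit alongside $W$ and $Y$. For a $Z'$ at the TeV scale with $g_q\lesssim0.25$, the floor lies well below present sensitivity.

### How Heavy Can the Lightest Anomalon Be?

Let $m_{\min}$ be the smallest mass of a new fermion with non-zero isospin. Its multiplet contains an electrically charged state. Eq. (2) gives

$$
m_{\min}\le\Big(2\pi\sum_kh_k^2\Big)^{1/2}\frac{m_{Z'}}{|\mathcal A|}. \tag{19}
$$

For $N$ Dirac doublets with arbitrary charges and mixing, this is

$$
m_{\min}\le\frac{\sqrt{2\pi N}}{9}\,\frac{m_{Z'}}{g_q}.
$$

Applying Eq. (1) to $N$ identical copies gives a limit weaker by a factor $\sqrt N$. The number of scalars does not appear.

To remove the remaining dependence on the field content, define $T=\sum_kh_k$. Far above all thresholds, the absorptive part of Eq. (15) has modulus $g^2T/24\pi$. This is also the $J=1$ eigenvalue from $s$-channel weak boson exchange among the new fermions. Treating $g$ as fixed, we call the weak interaction perturbative if

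$$
\frac{g^2T}{24\pi}\le\frac12. \tag{20}
$$

This is a mild condition. At equality, the new fermions alone would produce a one-loop Landau pole only a factor $e^\pi\approx23$ above their masses.

A Weyl multiplet of dimension $\nu=2j+1$ has $h=(\nu^2-1)/12$ and contributes $\nu h$ to $T$. Since $\nu^2>12h$, we have $(12h)^{3/2}\le12\nu h\le12T$. Therefore

$$
\sum_kh_k^2\le T\max_kh_k\le12^{-1/3}\,T^{5/3}.
$$

Inserting this and $T\le12\pi/g^2$ into Eq. (19) proves Eq. (4).

Both the exponent $5/3$ and the constant are optimal as $g\to0$. To see this, take Table 1 with a single multiplet of $y=0$ and the largest integer isospin allowed by Eq. (20). The two sides of each inequality above then have a ratio that tends to one.

For comparison, unitarity of weak boson scattering in the anomalous effective theory gives the cutoff [8]

$$
\Lambda=\frac{32\pi^{5/2}}{g^2}\,\frac{m_{Z'}}{|\mathcal A|},
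$$

which slightly improves on Preskill's estimate [7]. That cutoff also applies to strongly coupled completions. For the completions considered here, Eq. (4) is lower by a factor proportional to $g^{-1/3}$, numerically about 19, and it identifies a state that must appear.

For $g=0.65$, Eq. (20) also requires $j\le4$. Indeed $T<90$, whereas a massive pair with $j=9/2$ has $T=165$ and a single multiplet with $j\geq5$ has $T\geq110$. Eq. (3) then gives

$$
W\ge\left(1.0\ {\rm GeV}\times\frac{g_q}{m_{Z'}}\right)^2,
$$

with no reference to the new representations.

In summary, a leptophobic $Z'$ with vector couplings has an irreducible electroweak signature, fixed by its anomaly. Adding anomalons can raise their masses, but it cannot reduce their combined effect on $W$ below Eq. (3). These statements hold at leading order under the stated unitarity criteria. They do not cover strongly coupled completions, or anomalons that obtain their masses mainly from the SM Higgs [17].

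### References

[1] J. Schieck et al. (eds.), *LHCSki 2016 – A First Discussion of 13 TeV Results*, arXiv:1607.01212; contributions by F. Kahlhoefer and by M. Duerr.

[2] M. Duerr, P. Fileviez Pérez and M. B. Wise, Phys. Rev. Lett. 110 (2013) 231801, arXiv:1304.0576.

[3] F. Kahlhoefer, K. Schmidt-Hoberg, T. Schwetz and S. Vogl, *Implications of unitarity and gauge invariance for simplified dark matter models*, arXiv:1510.02110.

[4] B. A. Dobrescu and C. Frugiuele, *Hidden GeV-scale interactions of quarks*, arXiv:1404.3947.

[5] B. A. Dobrescu and F. Yu, *Dijet and electroweak limits on a Z′ boson coupled to quarks*, arXiv:2112.05392.

[6] L. Di Luzio, M. Nardecchia, S. Scacco and C. Toni, *A framework for missing-energy searches with anomalous light vectors*, arXiv:2603.04394.

[7] J. Preskill, Annals Phys. 210 (1991) 323.

[8] M. Ekhterachian, A. Hook, S. Kumar and Y. Tsai, *Bounds on gauge bosons coupled to non-conserved currents*, arXiv:2103.13396.

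[9] J. A. Dror, R. Lasenby and M. Pospelov, Phys. Rev. Lett. 119 (2017) 141803, arXiv:1705.06726.

[10] P. J. Fox, J. Liu, D. Tucker-Smith and N. Weiner, Phys. Rev. D 84 (2011) 115006, arXiv:1104.4127.

[11] M. S. Chanowitz, M. A. Furman and I. Hinchliffe, Nucl. Phys. B 153 (1979) 402.

[12] L. Allwicher, P. Arnan, D. Barducci and M. Nardecchia, *Perturbative unitarity constraints on generic Yukawa interactions*, arXiv:2108.00013.

[13] R. Bhatia, *Matrix Analysis*, Springer (1997), Chapter V.

[14] P. Fileviez Pérez, *Lepton and baryon numbers as local gauge symmetries*, arXiv:2406.06866.

[15] D. S. M. Alves, J. Galloway, J. T. Ruderman and J. R. Walsh, *Running electroweak couplings as a probe of new physics*, arXiv:1410.6810.

[16] R. Barbieri, A. Pomarol, R. Rattazzi and A. Strumia, *Electroweak symmetry breaking after LEP1 and LEP2*, arXiv:hep-ph/0405040.

[17] L. Di Luzio, M. Nardecchia and C. Toni, *Light vectors coupled to anomalous currents with harmless Wess–Zumino terms*, arXiv:2204.05945.
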